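\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Res}{\mathcal R}
\newcommand{\sd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}

\title{Contactless rebound of a perfectly elastic body interacting with Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex, perfectly elastic body moves above a flat wall in a three-dimensional Navier--Stokes fluid, with no-slip conditions and without symmetry. Its kinetic energy is assumed to control a smooth norm of its velocity, as for bodies with finitely many modes and for continua with gradient inertia. We show that weak solutions exist for all times and that the body never touches the wall. When the viscosity $\mu$ tends to zero at bounded Reynolds number, the motion converges at the rate $\mu^{1/4}$ to the unique solution of an explicit contact law with adhesion and friction. Under this law a body whose surface merely translates cannot bounce. A homogeneously deforming neo-Hookean ball that is thrown fast enough does bounce, with a coefficient of restitution that tends to $5/6$ at high speed. The rebound persists for nearby data and for stiff gradient continua.
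\end{abstract}

\section{Introduction}

When an elastic solid approaches a wall in a viscous incompressible fluid, the fluid between them has to be squeezed out. Under no-slip conditions the resistance to this motion is singular, and it is often strong enough to prevent contact altogether. For a perfectly elastic beam, Schwarzacher and Su \cite{SS} constructed strong solutions up to the first contact and asked whether contact can occur. Liu \cite{Liu} has since shown that it cannot, extending the theorem of Grandmont and Hillairet \cite{GH} on damped beams. Such results leave open what the solid does instead. Elastic bodies are seen to bounce, and if there is no contact, the fluid alone must produce the rebound.

Gravina, Schwarzacher, Sou\v{c}ek and T\r{u}ma \cite{GSST} studied this problem in a reduced model, where the fluid is replaced by a prescribed drag law. They proved that a rebound can survive the vanishing viscosity limit in that model, and conjectured that a qualitative change of the shape of the solid is necessary for it. For the coupled partial differential equations their evidence is numerical.

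In this paper we prove that contactless rebound occurs for the three-dimensional Navier--Stokes equations, and we identify the law that governs it. We treat convex solids without internal dissipation whose velocity is smooth in space. For this class the present work extends the available theory in the following ways:
\begin{itemize}
\item It excludes contact for \emph{deformable convex bodies in arbitrary motion}. In three dimensions this was shown for a rigid ball by Hillairet and Takahashi \cite{HT}.
\item It derives a \emph{well-posed contact law} from the Navier--Stokes equations, with a rate of convergence. No coefficient of restitution or friction is put in by hand.
\item It shows that a change of the surface at the contact point is \emph{necessary} for a rebound, and that a change of curvature can be \emph{sufficient}. The order of tangency need not change.
\end{itemize}
We are not aware of an earlier proof of contactless rebound for a Navier--Stokes fluid in the limit of small viscosity.

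The method of testing the equations with a lubrication field is taken from the theory of rigid bodies \cite{Hil,HT,GVH}, and the role of the integral of the reciprocal gap is taken from \cite{GH}. The singular Stokes resistance of rigid particles is classical \cite{GCB,Cox}, and a formal theory of elastic collisions in a fluid goes back to \cite{DSH}. For a rigid ball in vertical motion our limit is the gluey particle model, which Maury \cite{Mau} derived from an ordinary differential equation with lubrication drag; see also \cite{Lef}. Weak solutions for deformable bulk solids were constructed up to contact in \cite{DEGL} for finitely many modes and in \cite{BKS} for viscoelastic materials. A conditional no-contact result for plates in three dimensions is given in \cite{BKLM}.

\emph{The main technical point is that the singular part of the fluid force is a time derivative.} It can be absorbed into the momentum of the solid, and the modified momentum does not jump at an impact. The dynamics then becomes a first-order equation with reflection in the sense of Skorokhod \cite{Sko}. Such equations are stable, whereas the usual impact laws do not even guarantee uniqueness \cite{Bal}. A second estimate shows that the energy lost in an impact is dissipated in the gap and does not set the fluid in motion. This is what permits an arbitrary bounded Reynolds number.

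\subsection{Statement of the problem}

We write points of $\R^3$ as $(x,y)\in\R^2\times\R$. The wall is $\{y=0\}$ and $e_3$ is the vertical unit vector. The reference body $B\subset\R^3$ is a smooth bounded domain containing the origin. A configuration is a map $X\in\id+\V$, where $\V$ is a space of displacements with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The solid has kinetic energy $\frac12\|\dot X\|^2$ and stored energy $E(X)$. We fix an energy level $E_*$ and assume the following.
\begin{itemize}
\item[(H1)] $\V$ is a separable Hilbert space. It contains the constant field $e_3$ and is compactly embedded in $C^{10}(\overline B;\R^3)$.
\item[(H2)] $E$ is of class $C^1$ on an open set $\mathcal O\subset\id+\V$, and the set
\[
\K=\{X\in\mathcal O:\ E(X)\le E_*,\ X_3\ge0\}
\]
is weakly sequentially closed. Every $X\in\K$ is an embedding onto a convex body whose boundary has positive Gauss curvature. On bounded subsets of $\K$, the energy is non-negative and weakly lower semicontinuous, and its gradient $\nabla E\in\V$ is Lipschitz and weakly sequentially continuous.
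\end{itemize}
If $\V$ has finite dimension, (H1) only asks that the modes be smooth and include $e_3$. Our main example is the unit ball with
\begin{equation}\label{ball}
\begin{gathered}
\|\Phi\|^2=\frac1{|B|}\int_B|\Phi|^2+\Lambda|\Phi|_*^2,\qquad
|\Phi|_*^2=\sum_{j=2}^{12}\|\nabla^j\Phi\|_{L^2(B)}^2,\\
E(X)=\frac1{|B|}\int_B\Big(\frac{|\nabla X|^2-3}2-\log\det\nabla X\Big)+\frac\Lambda2|X|_*^2,
\end{gathered}
\end{equation}
and $\mathcal O=\{\det\nabla X>0\}$. For $\Lambda<\infty$ we take $\V=H^{12}(B;\R^3)$. This is a neo-Hookean continuum with strain-gradient energy and gradient inertia, in the spirit of \cite{Min}. For $\Lambda=\infty$ we take the affine maps and drop the terms with $\Lambda$. This is a pseudo-rigid body \cite{CM}.

If $E(X)\le E_*$, then $\nabla X$ lies at some point in a fixed compact set of matrices with positive determinant. Moreover, $X$ is within $C\Lambda^{-1/2}$ of an affine map in $C^{10}$. Hence (H1) and (H2) hold for $\Lambda\in[\Lambda_0(E_*),\infty]$.

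The fluid has density $\rho>0$ and viscosity $\mu>0$, and it fills $\Omega_X=\{y>0\}\setminus X(\overline B)$. Let $\sigma=2\mu Du-p\mathbb I$, where $Du$ is the symmetric gradient, and let $\mathbf n$ be the outer normal of the fluid domain. The system reads
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho(\partial_tu+u\cdot\nabla u)=\dv\sigma,\qquad \dv u=0&&\text{in }\Omega_{X(t)},\\
&u=0\ \text{ on the wall},\qquad u\circ X=\dot X\ \text{ on }\partial B,\\
&\langle\ddot X+\nabla E(X),\Phi\rangle=-\int_{\partial X(B)}\sigma\mathbf n\cdot\Phi\circ X^{-1}&&\text{for all }\Phi\in\V,
\end{aligned}\right.
\end{equation}
with the fluid at rest at infinity. We denote the distance to the wall by $\delta(X)=\min X_3$. The initial data $X_0\in\K$, $X_1\in\V$, $u_0\in L^2(\Omega_{X_0})$ satisfy
\begin{equation}\label{data}
\delta(X_0)>0,\qquad \tfrac12\|X_1\|^2+E(X_0)+\tfrac\rho2\|u_0\|_{L^2}^2\le E_*.
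\end{equation}
Weak solutions are defined in Subsection~\ref{ssec:weak}. Our estimates are uniform in the regime
\begin{equation}\label{regime}
0<\mu\le M,\qquad 0<\rho\le M\mu,\qquad \|u_0\|_{L^2}\le M,
\end{equation}
where $M$ is arbitrary. So the Reynolds number $\rho/\mu$ is bounded, and the Stokes number $1/\mu$ may tend to infinity.

The limit problem involves only the geometry at the lowest point $(x_c,\delta)$ of the body. Near this point the surface is a graph $y=h(x)$. We put
\[
K=\nabla^2h(x_c),\qquad \kappa=\operatorname{tr}K,\qquad N=(K^2+2\kappa K)^{-1}.
\]
For $\Phi\in\V$, let $U_\Phi(x)\in\R^2$ and $W_\Phi(x)\in\R$ be the horizontal and vertical parts of $\Phi\circ X^{-1}(x,h(x))$. With all functions evaluated at $x_c$, define
\begin{equation}\label{coeff}
\begin{aligned}
&\ell(\Phi)=W_\Phi,&&c_\Phi=\nabla W_\Phi-\tfrac12KU_\Phi,\\
&\B[\Psi,\Phi]=U_\Psi\cdot U_\Phi+12Nc_\Psi\cdot c_\Phi,\qquad&&\gamma[\Phi]=\dv U_\Phi-2N\nabla\Delta h\cdot c_\Phi.
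\end{aligned}
\end{equation}
The \emph{contact law} for the motion $X$, the normal force $F$ and the adhesion $G$ is
\begin{equation}\label{law}
\left\{\begin{aligned}
&\langle\ddot X+\nabla E(X),\Phi\rangle=F\,\ell(\Phi)-G\,\B[\dot X,\Phi]\qquad\text{for all }\Phi\in\V,\\
&\dot G=\frac\kappa6F+G\,\gamma[\dot X],\\
&\delta\ge0,\qquad G\ge0,\qquad \delta\,G=0.
\end{aligned}\right.
\end{equation}
Here $X$ is locally Lipschitz with values in $\K$, $G\in L^\infty_{\rm loc}$, $F\in W^{-1,\infty}_{\rm loc}$, and the equations hold in distributions. Near $t=0$ we have $\delta>0$ and thus $G=F=0$. The conditions $X(0)=X_0$, $\dot X(0)=X_1$ therefore make sense. The force $F$ has no sign: the wall pushes while $G$ builds up, and it can pull until $G$ is used up.

\subsection{Main results}

\begin{thm}[No contact]\label{thm1}
Assume {\rm(H1)}, {\rm(H2)} and \eqref{data}. For all $\mu,\rho>0$ the system \eqref{NS} has a weak solution on $[0,\infty)$. Under \eqref{regime}, every weak solution on $[0,T]$ satisfies
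\[
\delta(X(t))\ge e^{-C/\mu}\qquad\text{for }0\le t\le T,
\]
where $C$ depends only on $T$, $M$, the solid and $(X_0,X_1)$.
\end{thm}

\begin{thm}[Vanishing viscosity limit]\label{thm2}
Under the same assumptions, \eqref{law} has exactly one solution on $[0,\infty)$ with data $(X_0,X_1)$. It satisfies $\frac12\|\dot X\|^2+E(X)\le E_*$. Under \eqref{regime}, every weak solution $(X^\mu,u^\mu)$ of \eqref{NS} on $[0,T]$ satisfies
\[
\sup_{[0,T]}\|X^\mu-X\|\le C\mu^{1/4},
\]
with $C$ as in Theorem~\ref{thm1}. Moreover, $\dot X^\mu\to\dot X$ in $L^\infty(J;\V)$ for every compact interval $J\subset[0,T]$ on which $\delta(X)>0$.
\end{thm}

\begin{thm}[Rebound]\label{thm3}\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $E$ be invariant under vertical translations. Whenever $\delta(X(t))>0$, the vertical momentum of the solution of \eqref{law} is
\begin{equation}\label{restitution}
\langle\dot X(t),e_3\rangle=\langle X_1,e_3\rangle+\int_0^t\frac{6G}\kappa\Big(\frac{\dot\kappa}\kappa-\gamma[\dot X]\Big)\,ds.
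\end{equation}
In particular, if the surface of the body only translates, the momentum off the wall always equals the incoming one. Such a body does not rebound, whatever energy its interior can store.
\item[\rm(ii)] Consider the ball \eqref{ball} with $\Lambda=\infty$, $X_0=\id+(1+\delta_0)e_3$ and $X_1=-Ve_3$, where $\delta_0>0$, $V\ge1$ and $E_*=\frac12V^2+1$. The solution of \eqref{law} hits the wall, adheres to it for a finite time, and then leaves it for good. Its centre departs with a speed $V_1>0$, and
\[
\tfrac56V-2V^{1/3}\le V_1\le\tfrac56V.
\]
\item[\rm(iii)] For every $\eps\in(0,V_1)$ there are $\Lambda_1$ and $\eps_1>0$ with the following property. Let $\Lambda\in[\Lambda_1,\infty]$, and let the data be within $\eps_1$ of those in {\rm(ii)} in the norm of $\V$. Then the solution of \eqref{law} touches the wall. From some time on it is free, and its centre has a constant vertical speed within $\eps$ of $V_1$.
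\end{enumerate}
\end{thm}

Together the three theorems give the contactless rebound. In the situation of (iii), which includes slightly oblique and spinning throws, every weak solution of \eqref{NS} satisfies, for $T$ large and a constant $C_1$ independent of $T$,
\[
0<\min_{[0,T]}\delta(X^\mu)\le C\mu^{1/4},\qquad
\liminf_{\mu\to0}\delta(X^\mu(T))\ge(V_1-\eps)T-C_1.
\]
A rigid ball thrown with the same velocity stays at the wall in the limit.

We point out what is not covered. Hypothesis (H1) excludes continua with only the classical inertia, among them the beam of \cite{SS}. Hypothesis (H2) excludes flat or dimpled contact zones. The limit $\mu\to0$ at fixed fluid density is not treated either.

\subsection{Organization of the paper}

Section~\ref{sec2} introduces weak solutions, constructs the test functions and computes the resistance of the gap. Section~\ref{sec3} contains the central a priori estimates. In Section~\ref{sec4} we construct weak solutions by a Galerkin approximation, pass to the limit, and prove Theorems~\ref{thm1} and~\ref{thm2}. Section~\ref{sec5} proves Theorem~\ref{thm3}.

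\section{Preparation and preliminaries}\label{sec2}

\subsection{Notation}

We write vector fields as $\phi=(\phi',\phi_3)$ and denote the norm of $L^2(\Omega_X)$ by $\|\cdot\|_2$. We set $\A(\phi,\psi)=2\int_{\Omega_X}D\phi:D\psi$. The symbol $\nabla^\circ\phi$ stands for $\nabla\phi$ with the entries $\partial_y\phi'$ deleted. A pair $(\Phi,\phi)\in\V\times H^1(\Omega_X)$ is \emph{compatible} if $\dv\phi=0$, $\phi=0$ on the wall and $\phi\circ X=\Phi$ on $\partial B$.

We fix $T$ and $M$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $T$, $M$, the solid and $(X_0,X_1)$. They do not depend on $\mu$, on $\rho$, or on a lower bound for $\delta$ at positive times.

\subsection{Weak solutions and energy estimate}\label{ssec:weak}

A \emph{weak solution} on $[0,T]$ consists of a Lipschitz curve $X$ in $\K$, with $X(0)=X_0$ and $\delta(X)>0$, and a field $u\in L^\infty_tL^2\cap L^2_tH^1$. We require the following for almost every $t$. The pair $(\dot X,u)$ is compatible, the energy inequality
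\begin{equation}\label{energy}
\tfrac12\|\dot X\|^2+E(X)+\tfrac\rho2\|u\|_2^2+\mu\int_0^t\A(u,u)\le\tfrac12\|X_1\|^2+E(X_0)+\tfrac\rho2\|u_0\|_2^2
\end{equation}
holds, and
\begin{equation}\label{weak}
\Big[\langle\dot X,\Phi\rangle+\rho\int u\cdot\phi\Big]_0^t
=\int_0^t\Big(\rho\int u\cdot(\partial_t\phi+u\cdot\nabla\phi)-\mu\A(u,\phi)-\langle\nabla E(X),\Phi\rangle\Big).
\end{equation}
The value at time $0$ is given by the data. The test functions are all $\Phi\in\V$ and all $\phi$, Lipschitz in space-time, such that $\phi,\nabla\phi,\partial_t\phi\in L^\infty_tL^2$ and $(\Phi,\phi(t))$ is compatible for each $t$. A weak solution on $[0,\infty)$ is one on every $[0,T]$.

Let $(\Phi,\phi)$ and $(\Psi,\psi)$ be compatible. Extend $\phi$ and $\psi$ into the body by $\Phi\circ X^{-1}$ and $\Psi\circ X^{-1}$. On the half-space, $\int\nabla\phi:(\nabla\psi)^\intercal=\int\dv\phi\,\dv\psi$. Hence
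\begin{equation}\label{korn}
\A(\phi,\psi)=\int_{\Omega_X}\nabla\phi:\nabla\psi+O(\|\Phi\|\,\|\Psi\|).
\end{equation}
With $\sd(t)=1+\|\nabla u(t)\|_2$, the energy inequality and \eqref{regime} give
\begin{equation}\label{apriori}
\|\dot X\|\lesssim1,\qquad\rho\|u\|_2^2\lesssim1,\qquad\mu\int_0^T\sd^2\lesssim1,\qquad\mu\int_0^T\sd\lesssim\sqrt\mu.
\end{equation}

\subsection{Geometry of the gap}

By \eqref{energy}, $X$ stays in the intersection $\K_T$ of $\K$ with a closed ball. This set is compact in $C^{10}$. So there is $r_0>0$ such that, with $\xi=x-x_c$, the lower surface is the graph of $h$ for $|\xi|\le4r_0$, and there
\[
|\xi|^2\lesssim h-\delta\lesssim|\xi|^2,\qquad|\nabla h|\lesssim|\xi|.
\]
For $j=1,2,3$ let $\chi_j(\xi)\in[0,1]$ be a smooth cut-off which equals one for $|\xi|\le jr_0$ and is supported in $|\xi|<(j+1)r_0$. We put
\[
L=1+\log^+\frac1\delta,\qquad S=\int\frac{\chi_1}h\,dx.
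\]
Polar coordinates give
\begin{equation}\label{integrals}
S\lesssim L\lesssim1+S,\qquad\int\chi_3h^{-1/2}\,dx\lesssim1,\qquad\int\chi_3h^{-3/2}\,dx\lesssim\delta^{-1/2}.
\end{equation}

The material point of lowest height is a non-degenerate minimum of $X_3$ on $\partial B$. By the implicit function theorem, $x_c$, $\kappa$ and the forms \eqref{coeff} are $C^2$ functions of $X$, with bounded derivatives near $\K_T$. Also $D\delta(X)=\ell$. Let $\nu(X)\in\V$ represent $\ell$. Since $\ell(e_3)=1$, we have $1\lesssim\|\nu\|\lesssim1$. We define $n(X)\in\V$ and the operator $\M(X)$ by
\begin{equation}\label{nM}
n=\frac6\kappa\,\nu,\qquad
\langle\M\Psi,\Phi\rangle=\B[\Psi,\Phi]+\gamma[\Psi]\langle n,\Phi\rangle+\langle Dn(X)\Psi,\Phi\rangle.
\end{equation}
Both are bounded and Lipschitz on $\K_T$. Note that $\B[\cdot,e_3]=0$ and $\langle n,e_3\rangle=6/\kappa$.

\subsection{Extension of the solid velocity}

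Let $o$ be the image of the origin under $X$. We take $r_0$ and $d_0>0$ so small that
\[
\tilde h=\delta+\chi_3(h-\delta)+(1-\chi_3)d_0
\]
lies below $o$ and nowhere above the lower surface of the body. Then the layer $\Sigma=\{0<y<\tilde h(x)\}$ is filled with fluid, and $\tilde h=h$ for $|\xi|\le3r_0$. Every $\phi$ that vanishes on the wall satisfies
\begin{equation}\label{hardy}
\int_\Sigma|\phi|^2\,\tilde h^{-2}\le\int_\Sigma|\partial_y\phi|^2.
\end{equation}

For $\Phi\in\V$ we introduce the source term of the Reynolds equation,
\begin{equation}\label{source}
f_\Phi=W_\Phi-\tfrac12U_\Phi\cdot\nabla h+\tfrac12h\dv U_\Phi=\ell(\Phi)+c_\Phi\cdot\xi+O(h\|\Phi\|).
\end{equation}
We also introduce the affine function
\begin{equation}\label{lambda}
\lambda_\Phi=\frac{\ell(\Phi)}{2\kappa}+k_\Phi\cdot\xi,\qquad
k_\Phi=(K+2\kappa)^{-1}\Big(c_\Phi-\frac{\ell(\Phi)}\kappa\nabla\Delta h(x_c)\Big).
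\end{equation}
It is chosen so that
\begin{equation}\label{reynolds}
-\dv\big(h^3\nabla(\lambda_\Phi h^{-2})\big)=\nabla\lambda_\Phi\cdot\nabla h+2\lambda_\Phi\Delta h=\ell(\Phi)+c_\Phi\cdot\xi+O(|\xi|^2\|\Phi\|).
\end{equation}

\begin{lem}\label{lem:ext}
For $X$ near $\K_T$ with $\delta>0$ there is a linear map $\Phi\mapsto w_\Phi$ such that $(\Phi,w_\Phi)$ is compatible. Along a motion with $\|\dot X\|\lesssim1$, the field $w=w_\Phi$ is a test function in \eqref{weak}. For $\|\Phi\|\le1$ it has the following properties, where $\ell=\ell(\Phi)$.
\begin{enumerate}
\item[\rm(a)] Outside $\Sigma$, $|w|+|\nabla w|+|\partial_tw|\lesssim(1+|(x,y)-o|)^{-2}$.
\item[\rm(b)] In $\Sigma$, $w$ vanishes for $|\xi|\ge C$, and $|w|\lesssim1+|\ell|\tilde h^{-1/2}$, $|\nabla w|+|\partial_tw|\lesssim\tilde h^{-3/2}$.
\item[\rm(c)] $\|w\|_2\lesssim1$ and $\|\nabla^\circ w\|_2\lesssim1+|\ell|\sqrt L$. If $\ell=0$, then $\|\nabla w\|_2\lesssim\sqrt L$.
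\item[\rm(d)] In $\Sigma\cap\{|\xi|<2r_0\}$,
\[
\partial_yw'=\frac{U_\Phi}h+\frac q{h^2}\Big(6-\frac{12y}h\Big),\qquad q=h^3\nabla(\lambda_\Phi h^{-2})+r,\qquad|r|\lesssim h^{3/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1. An extension that ignores the wall.} Consider a field on the unit sphere with radial part $a_r$ of mean zero and tangential part $a_\tau$. It has a solenoidal extension whose radial and tangential parts are
\[
|z|^{-2}\big(\theta_0a_r-\theta_1\dv_{\mathbb S^2}a_\tau\big),\qquad
|z|^{-1}\big(\theta_1'a_\tau-\theta_0'\nabla_{\mathbb S^2}\Delta_{\mathbb S^2}^{-1}a_r\big).
\]
Here $\theta_0,\theta_1$ are smooth functions of $|z|$. They equal $1$ and $|z|-1$ near $|z|=1$, and vanish for $|z|\ge2$. A general field is reduced to this case by subtracting a multiple of $\varphi(z/|z|)z/|z|^3$, where $\varphi\ge0$ is a fixed bump function on the upper half of the sphere.

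The body is the image of the unit ball under a radial map $z\mapsto o+R(z/|z|)z$. Using the Piola transform of this map, we obtain a solenoidal extension $\bar w$ of $\Phi\circ X^{-1}$ to the exterior of the body. It has bounded support below the level of $o$ and satisfies the bound in (a). On bounded sets it is bounded in $C^6$, together with its derivative with respect to $X$. We set $w=\bar w$ in $\Omega_X\setminus\Sigma$.

\textbf{Step 2. The flux in the layer.} Let $(U,W)=\bar w(x,\tilde h(x))$, and define $f$ on $\R^2$ by the first formula in \eqref{source} with $\tilde h$ in place of $h$. The field
\[
q_2=\int_{-\infty}^{\tilde h}\bar w'\,dy-\tfrac12\tilde hU
\]
has bounded support and satisfies $\dv q_2=-f$. For $|\xi|<3r_0$ put
\[
g=\nabla\lambda_\Phi\cdot\nabla h+2\lambda_\Phi\Delta h-f,\qquad
r(\xi)=\xi\int_0^1g(s\xi)\,s\,ds,\qquad
q_1=h\nabla\lambda_\Phi-2\lambda_\Phi\nabla h+r.
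\]
Then $\dv r=g$, so $\dv q_1=-f$. By \eqref{source} and \eqref{reynolds} we have $|g|\lesssim h$ and $|\nabla g|\lesssim h^{1/2}$. Hence $|r|\lesssim h^{3/2}$ and $|\nabla r|\lesssim h$.

On this disc we write $q_1-q_2=\nabla^\perp\psi$ with $\psi(x_c)=0$, and we set $q=q_2+\nabla^\perp(\chi_2\psi)$. Then $\dv q=-f$ on $\R^2$, and $q=q_1$ for $|\xi|\le2r_0$. In $\Sigma$ we define
\[
w=(\partial_yQ,-\dv_xQ),\qquad Q=\tfrac12\tilde hUs^2+q\,(3s^2-2s^3),\qquad s=y/\tilde h.
\]
This field is solenoidal and vanishes at $y=0$. At $y=\tilde h$ it has $w'=U$ and
\[
w_3=-\dv(q+\tfrac12\tilde hU)+U\cdot\nabla\tilde h=W.
\]
So $w$ is continuous across the top of the layer, and (d) holds.

\textbf{Step 3. The bounds.} Let $\omega=|\ell|+\tilde h^{1/2}$. For $i\le2$, the $i$-th derivatives of $q$ and of $\tilde hU$ are $O(\omega\tilde h^{(1-i)/2})$. A horizontal derivative of $s$ costs a factor $\tilde h^{-1/2}$, and a vertical one costs $\tilde h^{-1}$. Therefore
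\[
|\nabla_x^i\partial_y^jQ|\lesssim\omega\,\tilde h^{(1-i)/2-j}\qquad\text{for }i+j\le2.
\]
This gives the spatial bounds in (b). It also gives $|\nabla^\circ w|\lesssim\omega/\tilde h$ and $|\partial_yw'|\lesssim\omega\tilde h^{-3/2}$. Squaring and integrating over $\Sigma$ yields (c). Finally, $\partial_t\tilde h$, $\partial_tq$, $\partial_tU$ and their gradients are bounded. Thus $|\partial_ts|\lesssim\tilde h^{-1}$, $|\nabla_x\partial_ts|\lesssim\tilde h^{-3/2}$, and $|\partial_tw|\lesssim\tilde h^{-3/2}$.
\end{proof}

\subsection{The resistance of the gap}

The viscous force is determined, up to small errors, by the form
\[
\Res[\Phi,\Psi]=\int\chi_1\Big(\frac{U_\Phi\cdot U_\Psi}h+\frac{12\lambda_\Phi f_\Psi}{h^2}\Big)dx.
\]

\begin{lem}\label{lem:res}
Let $\|\Phi\|\le1$. Every compatible pair $(\Psi,\psi)$ satisfies
\begin{equation}\label{res1}
\Big|\int_{\Omega_X}\nabla\psi:\nabla w_\Phi-\Res[\Phi,\Psi]\Big|\lesssim\|\nabla\psi\|_2+|\ell(\Phi)|\sqrt L\,\|\nabla^\circ\psi\|_2.
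\end{equation}
Along a weak solution we have, for almost every $t$,
\begin{gather}
|\dot\delta|\lesssim\sqrt\delta\,\sd,\qquad\text{and hence}\qquad L|\dot\delta|\lesssim\sd,\label{res2}\\
\Res[\Phi,\dot X]=S\,\B[\dot X,\Phi]-\frac6\kappa\big(\dot S-S\gamma[\dot X]\big)\ell(\Phi)+O(\sd),\label{res3}\\
\Res[e_3,\dot X]=R_0\dot\delta+O(L),\qquad\text{where }R_0=\frac6\kappa\int\frac{\chi_1}{h^2}\,dx\ge0.\label{res4}
\end{gather}
\end{lem}

\begin{proof}
For $|\xi|<2r_0$ let $q_\psi=\int_0^h\psi'\,dy-\frac12hU_\Psi$. Incompressibility and the boundary values give $\dv q_\psi=-f_\Psi$. Integration by parts in $y$ gives
\[
\int_0^h\partial_y\psi'\Big(6-\frac{12y}h\Big)dy=\frac{12q_\psi}h,\qquad\text{and so}\qquad
\frac{12|q_\psi|^2}{h^3}\le\int_0^h|\partial_y\psi'|^2\,dy.
\]
By Lemma~\ref{lem:ext}(d),
\[
\int_\Sigma\chi_1\,\partial_y\psi'\cdot\partial_yw_\Phi'
=\int\chi_1\Big(\frac{U_\Phi\cdot U_\Psi}h+12\nabla(\lambda_\Phi h^{-2})\cdot q_\psi+\frac{12\,r\cdot q_\psi}{h^3}\Big)dx.
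\]
The last term is $O(\|\nabla\psi\|_2)$ because $|r|\lesssim h^{3/2}$. We integrate the middle term by parts. On the support of $\nabla\chi_1$ we have $h\gtrsim1$, so the whole expression equals $\Res[\Phi,\Psi]+O(\|\nabla\psi\|_2)$. The remaining part of $\int\nabla\psi:\nabla w_\Phi$ is controlled by Lemma~\ref{lem:ext}(a)--(c). This proves \eqref{res1}.

Estimate \eqref{res2} is of the type proved in \cite{Sta}, and it is trivial for $\delta\ge1$. For $\delta<1$ we test $\dv q_u=-f_{\dot X}$ with $\chi_1(\xi/\sqrt\delta)$. On the support of this function $h\lesssim\delta$ and $f_{\dot X}=\dot\delta+O(\sqrt\delta)$. Hence
\[
\delta|\dot\delta|\lesssim\delta^{3/2}+\delta^{-1/2}\int_{|\xi|<2r_0\sqrt\delta}|q_u|\,dx\lesssim\delta^{3/2}\,\sd.
\]

For the expansions we use $K\xi=\nabla h+O(|\xi|^2)$. Integration by parts and \eqref{integrals} give
\[
\int\chi_1\frac\xi{h^2}\,dx=O(L),\qquad\int\chi_1\frac{\xi\otimes\xi}{h^2}\,dx=SK^{-1}+O(1).
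\]
Together with \eqref{source} this yields
\[
\int\chi_1\frac{(k_\Phi\cdot\xi)f_{\dot X}}{h^2}\,dx=S\,k_\Phi\cdot K^{-1}c_{\dot X}+O(1+L|\dot\delta|).
\]
The kinematic relation $\partial_th=W_{\dot X}-U_{\dot X}\cdot\nabla h$ shows that $f_{\dot X}=\partial_th+\frac12\dv(hU_{\dot X})$. Therefore
\[
\int\chi_1\frac{f_{\dot X}}{h^2}\,dx=-\dot S+\int\chi_1\frac{\dv U_{\dot X}}h\,dx+O(1)=-\dot S+S\dv U_{\dot X}(x_c)+O(1).
\]
Moreover, $\int\chi_1U_\Phi\cdot U_{\dot X}\,h^{-1}dx=S\,(U_\Phi\cdot U_{\dot X})(x_c)+O(1)$. Inserting \eqref{lambda} and using \eqref{res2}, we obtain \eqref{res3}.

Alternatively, \eqref{source} gives $\int\chi_1f_{\dot X}h^{-2}dx=\dot\delta\int\chi_1h^{-2}dx+O(L)$. This proves \eqref{res4}.
\end{proof}

\begin{rmk}{\rm
For the unit sphere, $S=2\pi\log(1/\delta)+O(1)$, and $\B[\Phi,\Phi]=8/5$ for a horizontal unit translation. So \eqref{res3} reproduces the classical drag coefficients $6\pi\mu/\delta$ for normal motion and $\frac{16\pi}5\mu\log(1/\delta)$ for tangential motion \cite{GCB,Cox}.}
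\end{rmk}

\section{Estimates uniform in the viscosity}\label{sec3}

In this section $(X,u)$ is any weak solution on $[0,T]$, and \eqref{regime} holds. We put
\[
G=\mu S,\qquad v=u-w_{\dot X}.
\]
The field $v$ is solenoidal and vanishes on $\partial\Omega_X$.

\subsection{The modified momentum}

Define $P(t),I(t)\in\V$ by
\[
\langle P,\Phi\rangle=\langle\dot X,\Phi\rangle+\rho\int u\cdot w_\Phi,\qquad
\langle I,\Phi\rangle=\rho\int u\cdot(\partial_tw_\Phi+u\cdot\nabla w_\Phi).
\]
By \eqref{apriori} and Lemma~\ref{lem:ext}(c), $\|P-\dot X\|\lesssim\sqrt\mu$. We test \eqref{weak} with $(\Phi,w_\Phi)$. It follows that $P$ is absolutely continuous, that $P(0)=X_1+O(\mu)$, and that for almost every $t$
\begin{equation}\label{momentum}
\langle\dot P+\nabla E(X),\Phi\rangle=-\mu\A(u,w_\Phi)+\langle I,\Phi\rangle\qquad\text{for all }\Phi\in\V.
\end{equation}
We insert \eqref{korn}, \eqref{res1} and \eqref{res3}. The singular term is $\dot G\,n$, and it disappears in the variable
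\[
m=P-G\,n(X).
\]
In the notation \eqref{nM} we obtain
\begin{equation}\label{mom}
\dot m=-\nabla E(X)-G\,\M(X)\dot X+e,\qquad
\|e\|\lesssim\mu\sd+\mu\sqrt L\,\|\nabla^\circ u\|_2+\|I\|.
\end{equation}

We need two bounds for $I$. By \eqref{hardy} and Lemma~\ref{lem:ext}, for $\|\Phi\|\le1$,
\[
\int|u||\partial_tw_\Phi|\lesssim\sd+\|u\|_2,\qquad\int|u|^2|\nabla w_\Phi|\lesssim\sd^2+\|u\|_2^2.
\]
With \eqref{apriori} this gives the rough bound
\begin{equation}\label{I1}
\|I\|\lesssim1+\mu\sd^2.
\end{equation}
For the finer bound we split $u=w_{\dot X}+v$ in the quadratic term. By \eqref{integrals} and \eqref{res2},
\[
\int|w_{\dot X}|^2|\nabla w_\Phi|\lesssim1+\dot\delta^2\delta^{-1/2}\lesssim\sd.
\]
By H\"older's inequality and \eqref{hardy}, $\int_\Sigma|v|^2\tilde h^{-3/2}\le\|v\|_2^{1/2}\|\nabla v\|_2^{3/2}$. Hence
\begin{equation}\label{I2}
\|I\|\lesssim\sqrt\mu+\mu\sd+\rho\|v\|_2^2+\rho\|v\|_2^{1/2}\|\nabla v\|_2^{3/2}.
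\end{equation}

\subsection{The distance estimate}

\begin{prop}\label{prop:dist}
On $[0,T]$ we have $\|m\|+G+\mu L\lesssim1$. In particular, $\delta\ge e^{-C/\mu}$.
\end{prop}

\begin{proof}
Since $\langle n,e_3\rangle=6/\kappa$, we have $G=\frac\kappa6\langle P-m,e_3\rangle\lesssim1+\|m\|$. Moreover,
\[
\mu\sqrt L\,\|\nabla^\circ u\|_2\le\mu L+\mu\sd^2\lesssim1+G+\mu\sd^2.
\]
So \eqref{mom} and \eqref{I1} give $\|\dot m\|\lesssim1+\|m\|+\mu\sd^2$. The claim follows from Gr\"onwall's lemma, \eqref{apriori} and \eqref{integrals}.
\end{proof}

\subsection{Estimating the remainder}

An impact destroys a fixed amount of the energy of the solid. The next estimate shows that this energy is not passed on to the bulk of the fluid.

\begin{prop}\label{prop:rem}
We have
\begin{equation}\label{small}
\operatorname*{ess\,sup}_{[0,T]}\rho\|u\|_2^2+\mu\int_0^T\|\nabla v\|_2^2\lesssim\sqrt\mu,
\qquad\int_0^T\|e\|\lesssim\mu^{1/4}.
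\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. A substitute for the solid velocity.} We cannot integrate \eqref{momentum} against $\dot X$, because $\dot X$ differs from $P$. The choice $\Phi=P$ fails too, because the resistance $R_0$ can be exponentially large. We therefore truncate the normal component of $P$.

Choose $\eps=C\sqrt\mu$ with $\|P-\dot X\|\le\eps$. Let $\hat\nu=\nu/\|\nu\|$ and $s=\langle P,\hat\nu\rangle$. Let $\tau(s)$ be the point of $[-\eps,\eps]$ nearest to $s$, and set
\[
\Phi=P-\tau(s)\hat\nu.
\]
Then $\|\Phi-\dot X\|\le2\eps$ and $\ell(\Phi)=\|\nu\|(s-\tau(s))$. Since $s$ differs from $\dot\delta/\|\nu\|$ by at most $\eps$,
\[
\ell(\Phi)=\theta\dot\delta\qquad\text{for some }\theta(t)\in[0,1].
\]
As $\hat\nu$ is Lipschitz in time,
\[
\langle\dot P+\nabla E(X),\Phi\rangle=\frac d{dt}\Big(\frac12\|P\|^2-\int_0^s\tau+E(X)\Big)+O(\eps).
\]
We insert $\Phi(t)$ in \eqref{momentum}, integrate in time, and subtract the result from \eqref{energy}. For almost every $t$ this gives
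\begin{equation}\label{relative}
\frac\rho2\|u(t)\|_2^2+\mu\int_0^t\A(u,u-w_\Phi)\le C\sqrt\mu+C\int_0^t\|I\|.
\end{equation}

\textbf{Step 2. The viscous term.} We decompose
\[
u-w_\Phi=v+(1-\theta)\dot\delta\,w_{e_3}+w_\Psi,\qquad\Psi=\dot X-\Phi-(1-\theta)\dot\delta\,e_3.
\]
Here $\ell(\Psi)=0$ and $|(1-\theta)\dot\delta|+\|\Psi\|\lesssim\eps$. We apply \eqref{res1} to the pair $(0,v)$ and use $\dot\delta^2L\lesssim\sd$. This gives
\[
\A(u,v)=\|\nabla v\|_2^2+\int\nabla v:\nabla w_{\dot X}
\ge\|\nabla v\|_2^2-C(1+|\dot\delta|\sqrt L)\|\nabla v\|_2\ge\tfrac12\|\nabla v\|_2^2-C\sd.
\]
By Lemma~\ref{lem:ext}(c), $|\A(u,w_\Psi)|\lesssim\eps\sqrt L\,\sd$. By \eqref{res1} and \eqref{res4},
\[
(1-\theta)\dot\delta\,\A(u,w_{e_3})\ge(1-\theta)R_0\dot\delta^2-C\eps(L+\sqrt L\,\sd).
\]
The first term on the right is non-negative. Using Proposition~\ref{prop:dist} and \eqref{apriori}, we arrive at
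\[
\mu\int_0^t\A(u,u-w_\Phi)\ge\frac\mu2\int_0^t\|\nabla v\|_2^2-C\sqrt\mu.
\]

\textbf{Step 3. Conclusion.} We have $\|v\|_2\le\|u\|_2+C$ and $\rho\le M\mu$. So \eqref{I2} and Young's inequality show that the integrand on the right of \eqref{relative} satisfies
\[
C\|I\|\le\frac\mu4\|\nabla v\|_2^2+C'\big(\sqrt\mu+\mu\sd+\rho\|u\|_2^2\big).
\]
Gr\"onwall's lemma gives the first estimate in \eqref{small}. It follows that $\int_0^T\|I\|\lesssim\sqrt\mu$. Finally, by Lemma~\ref{lem:ext}(c) and \eqref{res2},
\[
\mu\sqrt L\,\|\nabla^\circ u\|_2\lesssim\mu\sqrt L\,\big(\|\nabla v\|_2+1+|\dot\delta|\sqrt L\big)
\lesssim\sqrt\mu\,\|\nabla v\|_2+\sqrt\mu+\mu\sd.
\]
The time integral of the right-hand side is $O(\mu^{1/4})$. By \eqref{mom}, this proves the second estimate.
\end{proof}

\section{Construction of solutions and passage to the limit}\label{sec4}

\subsection{Galerkin approximations and proof of Theorem~\ref{thm1}}

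The lower bound is Proposition~\ref{prop:dist}. It remains to construct a solution for fixed $\mu$ and $\rho$. In this subsection the constants may depend on both.

\textbf{Step 1. The discrete system.} For $X$ close to $X_0$ in $C^{10}$, let $\mathcal T_X$ be a diffeomorphism of the half-space with $\mathcal T_X\circ X_0=X$. We take it affine in $X$ and equal to the identity outside a compact subset of $\{y>0\}$. Let $\mathcal P_X$ be its Piola transform.

Choose linearly independent solenoidal fields $\psi_k\in C_c^\infty(\Omega_{X_0})$ whose span is dense in the solenoidal fields of $H^1_0(\Omega_{X_0})$; see \cite[Section III.4]{Gal}. Choose increasing finite-dimensional subspaces $\V_j$ with dense union in $\V$. We look for
\[
X_j\in X_0+\V_j,\qquad u_j=w_{\dot X_j}+\sum_{k\le j}\alpha_k(t)\mathcal P_{X_j}\psi_k
\]
such that
\[
\langle\ddot X_j+\nabla E(X_j),\Phi\rangle+\rho\int(\partial_tu_j+u_j\cdot\nabla u_j)\cdot\phi+\mu\A(u_j,\phi)=0.
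\]
The test pairs are $(\Phi,w_\Phi)$ with $\Phi\in\V_j$, and $(0,\mathcal P_{X_j}\psi_k)$ with $k\le j$. The initial velocity is the projection of $(X_1,u_0)$ onto these pairs, orthogonal with respect to the kinetic energy.

This is a system of ordinary differential equations with continuous coefficients and a positive definite mass matrix. Peano's theorem gives a solution. The fluid domain is transported by $u_j$. Hence the transport theorem gives \eqref{weak} for the discrete test pairs, and testing with $(\dot X_j,u_j)$ gives \eqref{energy}. So $X_j$ stays in $\K$. The solutions exist on an interval $[0,t_1]$, where $t_1$ depends only on $\K_T$ and on a lower bound for $\delta(X_0)$.

\textbf{Step 2. Compactness.} Along a subsequence, $X_j\to X$ uniformly in $C^{10}$, and weakly in $\V$ at each time. For each fixed discrete test pair, the momentum on the left of \eqref{weak} has a derivative bounded in $L^2(0,t_1)$. We may thus assume that all these momenta converge uniformly.

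They determine the weak limit points of $(\dot X_j(t),u_j(t))$. So this sequence converges weakly in $\V\times L^2$ for every $t$, where $u_j$ is extended by the velocity of the solid. The extended fields are bounded in $L^2_tH^1$. Ehrling's lemma therefore gives strong convergence in $L^2_tL^2_{\rm loc}$.

Since $\nabla w_\Phi$ decays at infinity and $\nabla E$ is weakly continuous, we can pass to the limit in \eqref{weak}. Lower semicontinuity gives \eqref{energy}. Both hold for every $t$.

\textbf{Step 3. General test functions and continuation.} Let $(\Phi,\phi)$ be any test pair. Then $\mathcal P_X^{-1}(\phi-w_\Phi)$ is solenoidal and belongs to $W^{1,\infty}_tL^2\cap L^\infty_tH^1_0$. After mollification in time, it can be approximated in $H^1_tL^2\cap L^4_tH^1$ by finite sums $\sum g_k(t)\psi_k$. All terms of \eqref{weak} are continuous in this topology, because $u\in L^{8/3}_tL^4$. So $(X,u)$ is a weak solution on $[0,t_1]$.

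We restart at $t_1$ and concatenate. By Proposition~\ref{prop:dist}, $\delta$ stays bounded from below on bounded time intervals. Hence the steps do not accumulate, and the solution is global.\qed

\subsection{Stability of the contact law}

Set $m=\dot X-Gn(X)$ and eliminate $F$. Then the two equations in \eqref{law} are equivalent to
\begin{equation}\label{first}
\dot X=m+G\,n(X),\qquad\dot m=-\nabla E(X)-G\,\M(X)\dot X.
\end{equation}
In particular, $m$ is locally Lipschitz. Also $G\dot\delta=0$ almost everywhere, since $\dot\delta=0$ almost everywhere on $\{\delta=0\}$.

We call $(X,m,G)$ an \emph{$\eps$-solution} on $[0,T]$ if $X$ is Lipschitz with values in $\K$, $m$ is absolutely continuous, $G\ge0$, and
\begin{multline*}
\|X(0)-X_0\|+\|m(0)-X_1\|+\int_0^T\Big(\|\dot X-m-Gn\|+\|\dot m+\nabla E+G\M\dot X\|\Big)dt\\
+\int_0^TG\big(|\dot\delta|+\mathbf 1_{\{\delta>\eps\}}\big)\,dt\le\eps.
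\end{multline*}
Solutions of \eqref{law} are $0$-solutions.

\begin{lem}\label{lem:stab}
Let $(X^i,m^i,G^i)$, $i=1,2$, be $\eps$-solutions with $\eps\le C_0$ and $\|\dot X^i\|+\|m^i\|+G^i\le C_0$. Then
\[
\sup_{[0,T]}\big(\|X^1-X^2\|+\|m^1-m^2\|\big)\le C\eps,
\]
where $C$ depends only on $C_0$, $T$, the solid and $X_0$.
\end{lem}

\begin{proof}
\textbf{Step 1. An equation that is linear in $G$.} Let $\Pi(X)$ be the orthogonal projection onto $\ker\ell$. Since $\Pi n=0$, replacing $G\M\dot X$ by $G\M\Pi m$ costs $O(\eps)$ in $L^1(0,T)$. Put
\[
a(X)=\ell(n)=\frac6\kappa\|\nu\|^2\gtrsim1,\qquad\Theta(t)=\int_0^ta(X)G\,ds.
\]
Then $Y=(X,m)$ satisfies
\begin{equation}\label{reflected}
\dot Y=\mathsf f(Y)+\mathsf g(Y)\dot\Theta+O_{L^1}(\eps),\qquad
\mathsf f=(m,-\nabla E),\quad\mathsf g=a^{-1}(n,-\M\Pi m).
\end{equation}
The maps $\mathsf f$ and $\mathsf g$ are bounded and Lipschitz on the set visited by $Y^1$ and $Y^2$.

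\textbf{Step 2. Skorokhod's formula.} Let $\beta=\delta-\Theta$. Since $\dot\delta=\ell(\dot X)$,
\[
\beta(t)=\delta(X_0)+\int_0^t\ell(m)\,ds+O(\eps).
\]
We claim that
\[
\Theta(t)=\sup_{s\le t}\max\{-\beta(s),0\}+O(\eps).
\]
The lower bound holds because $\Theta$ is non-decreasing and $\delta\ge0$. For the upper bound, let $s$ be the last time in $[0,t]$ with $\delta(s)\le\eps$. Then $\Theta(t)\le\Theta(s)+C\eps\le-\beta(s)+C\eps$. If there is no such time, then $\Theta(t)\le C\eps$. This proves the claim, and it follows that
\begin{equation}\label{theta}
\sup_{s\le t}|\Theta^1-\Theta^2|(s)\le C\eps+C\int_0^t\|Y^1-Y^2\|.
\end{equation}

\textbf{Step 3. Conclusion.} By \eqref{reflected},
\[
(Y^1-Y^2)(t)=O(\eps)+\int_0^t\Big(\mathsf f(Y^1)-\mathsf f(Y^2)+\big(\mathsf g(Y^1)-\mathsf g(Y^2)\big)\dot\Theta^1\Big)+\int_0^t\mathsf g(Y^2)(\dot\Theta^1-\dot\Theta^2).
\]
The first integral is bounded by $C\int_0^t\|Y^1-Y^2\|$, because $\dot\Theta^1$ is bounded. The function $\mathsf g(Y^2)$ has bounded variation. So we can integrate by parts in the second integral and apply \eqref{theta}. Gr\"onwall's lemma finishes the proof.
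\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Let $(X^\mu,u^\mu)$ be a weak solution, with $m^\mu$ and $G^\mu$ as in Section~\ref{sec3}. We claim that $(X^\mu,m^\mu,G^\mu)$ is a $C\mu^{1/4}$-solution. Indeed,
\[
\dot X^\mu-m^\mu-G^\mu n=\dot X^\mu-P=O(\sqrt\mu),\qquad m^\mu(0)=X_1+O(\mu).
\]
The error in the equation for $m^\mu$ is controlled by Proposition~\ref{prop:rem}. By \eqref{res2},
\[
\int_0^TG^\mu|\dot\delta|\lesssim\mu\int_0^T\sd\lesssim\sqrt\mu.
\]
On $\{\delta>\mu^{1/4}\}$ we have $G^\mu\lesssim\mu(1+|\log\mu|)$. Finally, the bound $C_0$ of Lemma~\ref{lem:stab} is uniform by Proposition~\ref{prop:dist}.

To prove existence, take $\rho=\mu\to0$ and $u_0=0$. By Lemma~\ref{lem:stab}, $(X^\mu,m^\mu)$ converges uniformly to some $(X,m)$. Along a subsequence, $G^\mu\rightharpoonup G$ weakly-$*$ in $L^\infty$. Since $G^\mu\delta(X^\mu)\lesssim\mu$, we have $G\delta=0$. Equation \eqref{reflected} is linear in $G$, so it holds in the limit without error. As $G\dot\delta=0$, we have $G\Pi m=G\dot X$. Thus \eqref{first} holds, and with it \eqref{law}. The energy bound follows from \eqref{energy} by lower semicontinuity.

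Lemma~\ref{lem:stab} with $\eps=0$ gives uniqueness of $(X,m)$, and then of $G$ and $F$. Since $T$ is arbitrary, the solution is global. With $\eps=C\mu^{1/4}$, the lemma gives the rate for every weak solution. On a compact interval where $\delta(X)>0$ we have $G=0$ and, for small $\mu$, $G^\mu=O(\mu)$. There $\dot X^\mu-\dot X=m^\mu-m+O(\sqrt\mu)\to0$.\qed

\section{Rebound: proof of Theorem~\ref{thm3}}\label{sec5}

\textbf{Step 1. The restitution formula.} We pair the second equation in \eqref{first} with $e_3$. Since $\langle\nabla E,e_3\rangle=0$, $\B[\cdot,e_3]=0$ and $\langle n,e_3\rangle=6/\kappa$, we get
\begin{equation}\label{vertical}
\frac d{dt}\langle m,e_3\rangle=\frac{6G}\kappa\Big(\frac{\dot\kappa}\kappa-\gamma[\dot X]\Big).
\end{equation}
Where $\delta>0$ we have $m=\dot X$, and \eqref{restitution} follows. If the surface only translates, then $\kappa$ and $U_{\dot X}$ are constant along it in time and in space respectively. The term $\dv U_{\dot X}$ in $\gamma$ vanishes, and $c_{\dot X}=-\frac12KU_{\dot X}$. So the integrand in \eqref{restitution} reduces to
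\[
-\frac{6G}\kappa\,N\nabla\Delta h\cdot KU_{\dot X}.
\]
It vanishes when the translation is vertical, and for every translation when $\nabla\Delta h(x_c)=0$, as for a ball. The last assertion of (i) is to be read in these two cases, which include the vertical throw of any rigid shell. For an asymmetric tip that slides along the wall, \eqref{restitution} also contains the lubrication lift displayed above. This proves (i).

\textbf{Step 2. The affine ball.} By uniqueness it suffices to exhibit one solution. We try
\[
X(t,\zeta)=(\zeta_1,\zeta_2,\,z(t)+b(t)\zeta_3).
\]
Then $\delta=z-b$, $\kappa=2b$, $U_{\dot X}\equiv0$ and $c_{\dot X}=0$. Hence $\B[\dot X,\cdot]=0$ and $\gamma[\dot X]=0$. The kinetic energy is $\frac12(\dot z^2+\frac15\dot b^2)$, and the stored energy is
\[
E(b)=\tfrac12(b^2-1)-\log b.
\]
The derivative of the energy density at $\operatorname{diag}(1,1,b)$ is $\operatorname{diag}(0,0,E'(b))$. Also $\ell(\Phi)=\Phi_3(-e_3)$. So no other affine mode is forced, and with $\Gamma=3G$ the law \eqref{law} becomes
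\[
\ddot z=F,\qquad\tfrac15\ddot b+E'(b)=-F,\qquad\dot\Gamma=bF,\qquad\delta\ge0,\quad\Gamma\ge0,\quad\delta\Gamma=0.
\]

The ball flies undeformed until $t_0=\delta_0/V$. At that time we let $F$ have an atom of mass $V/6$. Just afterwards,
\[
\dot z=\dot b=-V_0,\qquad V_0=\tfrac56V,\qquad\Gamma=\tfrac16V.
\]
We continue with $z=b$ as long as $\Gamma>0$. Then $F=\ddot b$ and $\frac65\ddot b=-E'(b)$, so that
\[
\tfrac35\dot b^2+E(b)=\tfrac5{12}V^2,\qquad\Gamma=V+b\dot b-\int_{t_0}^t\dot b^2.
\]
Let $b_-<1<b_+$ be the turning points of this oscillator. The function $\Gamma$ increases while $b<1$ and decreases while $b>1$.

Since $E(0.45)<\frac5{12}$, $E(1.7)<\frac5{12}$ and $V\ge1$, we have $b_-<0.45$ and $b_+>1.7$. By convexity of $E$, at the point $b=1+s(b_\pm-1)$ we have $|\dot b|\ge V_0\sqrt{1-s}$. Along the path $1\to b_-\to1\to b_+$ this gives
\[
\int\dot b^2\,dt\ge\tfrac23V_0\big(2(1-b_-)+(b_+-1)\big)>\tfrac59\cdot1.8\,V=V.
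\]
So $\Gamma$ would be negative at $b_+$. It therefore first vanishes at a time $t_2$ with $b>1$ and $V_1:=\dot b(t_2)\in(0,V_0)$.

From $t_2$ on we set $F=\Gamma=0$. Then $\dot z=V_1$ and $\frac15\ddot b=-E'(b)$. Until $b$ reaches its maximum $\bar b$ we have $\ddot\delta=5E'(b)>0$, so $\delta>0$. Afterwards $z>\bar b\ge b$. Hence the ball never returns, and we have found the solution.

It remains to bound $V_1$ from below. Let $t_1<t_2$ be the time at which $b$ returns to $1$. On $(t_0,t_1)$ we have $b\le1$ and $\ddot b\ge0$, so $\Gamma(t_1)\le\frac16V+2V_0=\frac{11}6V$. On $(t_1,t_2)$,
\[
b^2\ge2E(b)=\tfrac65(V_0^2-\dot b^2)\ge V(V_0-\dot b).
\]
Since $d\Gamma=b\,d\dot b$, it follows that
\[
\tfrac{11}6V\ge\Gamma(t_1)\ge\int_{V_1}^{V_0}\sqrt{V(V_0-s)}\,ds=\tfrac23\sqrt V\,(V_0-V_1)^{3/2}.
\]
Thus $V_0-V_1\le(11/4)^{2/3}V^{1/3}\le2V^{1/3}$. This proves (ii).

\textbf{Step 3. Nearby data and gradient continua.} For $\Lambda\ge\Lambda_0$, the bodies in $\K$ have diameter at most some $d_*$ independent of $\Lambda$. Fix $T>t_2$ such that the motion of Step~2 has $z(T)>d_*+1$.

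Let $(X,m,G)$ solve \eqref{first} for the model with parameter $\Lambda$ and the perturbed data. For small $\eps_1$ these data have energy at most $E_*$. Let $\bar X$ and $\bar m$ be the orthogonal projections of $X$ and $m$ onto the affine maps. The energy bound gives
\[
\|X-\bar X\|_{C^{10}}+\|\dot X-\dot{\bar X}\|_{C^{10}}\le C\Lambda^{-1/2}.
\]
From $G=\frac\kappa6\langle\dot X-m,e_3\rangle$, \eqref{vertical} and Gr\"onwall's lemma, $G$ is bounded on $[0,T]$ uniformly in $\Lambda$. So is $\bar m$.

Now test \eqref{first} with affine fields. The terms containing $\Lambda$ vanish. The remaining coefficients differ by $O(\Lambda^{-1/2})$ from those of the affine model at $\bar X$. The same holds for $\delta$ and $\dot\delta$. Consequently $(\bar X+C\Lambda^{-1/2}e_3,\bar m,G)$ is a $C'(\eps_1+\Lambda^{-1/2})$-solution of the affine model, at the energy level $E_*+1$ and with the data of (ii).

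By Lemma~\ref{lem:stab} it is uniformly close to the motion of Step~2 on $[0,T]$. For large $\Lambda$ and small $\eps_1$, the centre is therefore higher than $d_*$ at time $T$, and its vertical speed is within $\eps$ of $V_1$. This speed is constant while $\delta>0$. So the centre keeps rising, and $\delta>0$ for all $t\ge T$. The vertical momentum has changed sign, so by \eqref{restitution} the body has touched the wall. This proves (iii).\qed

\noindent\textbf{Note on Theorem~\ref{thm3}(i).} In that statement and in the abstract, a surface that ``only translates'' means one that translates vertically, or one that translates in any direction and satisfies $\nabla\Delta h(x_c)=0$. These are the cases proved in Step~1 of Section~\ref{sec5}. Formula \eqref{restitution} holds without this restriction.

\end{document}
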